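\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{url}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\hW}{h_{\mathcal W}(E)}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{con}{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[On the height of torsion anomalous points]{On the height of torsion anomalous points:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

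\begin{abstract}
The Torsion Anomalous Conjecture leads one to look for bounds on the height of the maximal torsion anomalous points of a variety. For points of relative codimension one in a power of an elliptic curve, Checcoli, Veneziano and Viada found an effective bound, explicit in the non CM case. We give a short proof of their theorem, based on the box principle and on an average over roots of unity. It uses neither the Arithmetic B\'ezout Theorem nor Zhang's inequality. The resulting constants are smaller, and they are explicit in the CM case as well.
\end{abstract}
\maketitle

\section{Introduction}

All varieties, points and functions below are defined over $\Qbar$. Let $E$ be an elliptic curve and let $V$ be an irreducible subvariety of $E^N$. By a \emph{torsion variety} we mean a set $B+\zeta$, where $B\subsetneq E^N$ is an abelian subvariety and $\zeta$ is a torsion point.

We use the notions of Bombieri, Masser and Zannier \cite{BMZ} in the form given to them in \cite{CVV17}. An irreducible component $Y$ of the intersection of $V$ with a torsion variety $B+\zeta$ is \emph{$V$-torsion anomalous} when
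\begin{equation}\label{anomalous}
\codim Y<\codim V+\codim B.
\end{equation}
Its \emph{relative codimension} is the least value of $\dim B-\dim Y$ among the torsion varieties from which $Y$ arises in this way. It is \emph{maximal} when no other $V$-torsion anomalous variety contains it. In this setting the Torsion Anomalous Conjecture reads as follows.

\begin{con}[TAC]
The maximal $V$-torsion anomalous varieties are finite in number.
\end{con}

A proof of this finiteness, in any abelian variety, is announced in the recent preprint \cite{OAI}. Our subject is the explicit bounds for the height that are needed in applications to rational points. Habegger \cite{Hab09} proved a general bounded height theorem, without explicit constants. For maximal $V$-torsion anomalous points of relative codimension one, Checcoli, Veneziano and Viada obtained an effective bound, first for $E$ with CM \cite{CVV14} and then for every $E$ (\cite{CVV17}, Theorem 1.1). The latter bound is explicit when $E$ is non CM. Their method was applied to varieties of codimension two by Hubschmid and Viada \cite{HV}. For curves it was sharpened in \cite{CVV19}, and extended to the CM case and to points of higher rank in \cite{Via18} and \cite{VV}.

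\medskip

This note has two purposes:
\begin{itemize}
\item to give a short and elementary proof of Theorem 1.1 of \cite{CVV17};
\item to obtain a single explicit bound for CM and non CM curves.
\end{itemize}

Write $\End(E)=\Z+\Z\tau\subseteq\C$, with $\tau=0$ if $E$ is non CM, and put $\kappa=1+|\tau|$. The degree $\deg V$, the normalised height $h(V)$, the N\'eron-Tate height $\hat h$ and the height $\hW$ of the Weierstrass equation are those of \cite{CVV17}; they are recalled in Section \ref{prelim}. We prove:

\begin{thm}\label{main}
Let $V\subseteq E^N$ be an irreducible variety. Every maximal $V$-torsion anomalous point $P$ of relative codimension one satisfies
\begin{equation}\label{bound}
\hat h(P)\le(4\kappa N)^{2N}(\deg V)^{N-1}\Bigl(h(V)+N\bigl(4\hW+6\bigr)\deg V\Bigr).
\end{equation}
\end{thm}

For non CM curves $\kappa=1$, and \eqref{bound} is smaller, term by term, than the bound of \cite{CVV17} (see Remark \ref{compare}). Theorem \ref{main} follows by a count of dimensions from the next statement.

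\begin{thm}\label{general}
Let $N\ge2$, let $V\subseteq E^N$ be an irreducible variety, and let $P\in V$ lie on a torsion variety of dimension one. Suppose that $H+P\not\subseteq V$ for every abelian subvariety $H$ of dimension one. Then \eqref{bound} holds.
\end{thm}

This has an immediate consequence for the Effective Mordell-Lang Conjecture.

\begin{cor}\label{curves}
Let $\Ci\subseteq E^N$ be an irreducible curve of geometric genus at least $2$. If $E$ is defined over a number field $K$ and $E(K)$ has rank one, then every point of $\Ci\cap E(K)^N$ satisfies \eqref{bound} with $V=\Ci$.
\end{cor}

We include the corollary only as an illustration: for curves and non CM $E$, the bound of \cite{CVV19} has a better constant if $N=2$ and a better exponent of $\deg\Ci$ if $N>3$.

\medskip

Let us describe the strategy, and what it owes to earlier work. Theorem \ref{general} is an elliptic analogue of a theorem of Bombieri and Zannier in tori \cite{Zan}, generalised and made explicit by Habegger \cite{Hab08}. From \cite{Hab08} and \cite{CVV17} we take the idea of replacing the torsion variety through $P$ by a translate $H+P$ which has nearly the same direction and small degree. The count of dimensions is also that of \cite{CVV17}. In that paper $H$ is cut out by equations found with Minkowski's second theorem. Its degree is estimated through division polynomials and addition formulae, the height of $H+P$ is estimated through Zhang's inequality and a formula of Philippon for the essential minimum, and the Arithmetic B\'ezout Theorem is applied to $V\cap(H+P)$. The later proofs in \cite{HV} and \cite{CVV19} also rest on Zhang's inequality and the Arithmetic B\'ezout Theorem.

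Here we estimate neither the degree nor the height of $H+P$. We parametrise it as $X\mapsto P+(q_1X,\dots,q_NX)$, with the $q_i$ given by the box principle, and we work with two rational functions of $X\in E$. One is an equation $f$ of $V$, which vanishes at $X=0$. The other is the coordinate $t=x(P_1+q_1X)$, of degree $2|q_1|^2$. Where $t$ is a root of unity, the height of $f$ is at most a constant plus $\hat h(P_1)/(2|q_1|^2)$. An average over roots of unity shows that the height of $t(0)=x(P_1)$ is at most $\deg t$ times such a bound. The factors $2|q_1|^2$ cancel. Since $h(x(P_1))$ is about $2\hat h(P_1)$, this bounds $\hat h(P_1)$.

Apart from textbook facts, we quote only two standard comparisons between different normalisations of the height. They are stated in Section \ref{prelim}. In Section \ref{mainsec} we deduce the theorems from two short propositions, and in Section \ref{appl} we prove Corollary \ref{curves}. The two propositions are proved in Section \ref{conclusion}.

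\section{Embeddings, heights and endomorphisms}\label{prelim}

Let $E\subseteq\P_2$ be given by $y^2=x^3+A_4x+A_6$, with $A_4,A_6$ algebraic integers. Degrees and heights of subvarieties of $E^N$ refer to the Segre embedding $E^N\subseteq\P_2^N\subseteq\P_{3^N-1}$.

\subsection{Heights of points}
For a place $v$ of a number field $K$ put $w_v=[K_v:\Q_v]/[K:\Q]$. Let $\|\cdot\|_v$ denote the largest $v$-adic absolute value of the entries of a vector, or of the coefficients of a polynomial. The Weil height of a non-zero vector or polynomial $z$ is $h(z)=\sum_vw_v\log\|z\|_v$, and that of a number $\xi$ is $h(\xi)=h(1:\xi)$. We set $\hW=h(1:A_4^{1/2}:A_6^{1/3})$.

The N\'eron-Tate height on $E$ is $\hat h(X)=\frac12\lim_n4^{-n}h(x(2^nX))$. It is a non-negative quadratic form, so $\hat h(X+X')\le2\hat h(X)+2\hat h(X')$. For $Q\in E^N$ we have $h(Q)=\sum_ih(Q_i)$ and $\hat h(Q)=\sum_i\hat h(Q_i)$.

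Let $\Delta$ and $j$ be the discriminant and the $j$-invariant of $E$. Their definitions give $h(\Delta)\le6\hW+\log496$ and $h(j)\le6\hW+\log6912$. By \cite{Sil90}, Theorem 1.1, every $X\ne0$ in $E$ satisfies
\[
\Bigl|\hat h(X)-\frac12h(x(X))\Bigr|\le\frac{h(j)}8+\frac{h(\Delta)}{12}+1.07\le\frac54\hW+2.7.
\]
The equation of $E$ gives $h(X)\le\frac32h(x(X))+\frac32\hW+\frac12\log3$. Hence, with $c=2\hW+3$,
\begin{equation}\label{heights}
\hat h(X)\le\frac12h(x(X))+c,\qquad h(X)\le3\hat h(X)+3c.
\end{equation}
The second inequality also holds for $X=0$.

\subsection{Heights of varieties}\label{chow}
Let $V\subseteq\P_m$ be irreducible of dimension $n$, and put $D=(n+1)\deg V$. The Chow form $\Phi(u_0,\dots,u_n)$ of $V$ is homogeneous of degree $\deg V$ in each group $u_i$ of $m+1$ variables. It vanishes exactly when the linear forms $u_0,\dots,u_n$ have a common zero on $V$. The normalised height of $V$ (see \cite{Phi}) is the non-negative number
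\[
h(V)=\sum_{v\nmid\infty}w_v\log\|\Phi\|_v+\sum_{v\mid\infty}w_v\int\log|\Phi(u)|_v\,du+D\sum_{i=1}^m\frac1{2i},
\]
where $du$ is the invariant probability measure on the product of $n+1$ unit spheres of $\C^{m+1}$. By \cite{KPS}, Lemma 1.1 and inequality (1.2) (the latter due to Lelong), the logarithmic Mahler measure $\mathrm m_v(\Phi)$ at an archimedean place satisfies
\[
\log\|\Phi\|_v-D\log(m+2)\le\mathrm m_v(\Phi)\le\int\log|\Phi(u)|_v\,du+D\sum_{i=1}^m\frac1{2i}.
\]
Therefore
\begin{equation}\label{chowheight}
h(\Phi)\le h(V)+D\log(m+2).
\end{equation}

\subsection{Endomorphisms}
An endomorphism $q\ne0$ of $E$ has degree $|q|^2\ge1$, and $\hat h(qX)=|q|^2\hat h(X)$. We need Dirichlet's theorem for the ring $\End(E)$.

\begin{lem}\label{dirichlet}
Let $\alpha_2,\dots,\alpha_N\in\R+\R\tau$ and let $k\ge1$ be an integer. There are $q_1,\dots,q_N\in\End(E)$ with $0<|q_1|\le\kappa k^{N-1}$ and $|q_1\alpha_i-q_i|\le\kappa/k$ for $2\le i\le N$.
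\end{lem}

\begin{proof}
Let $e\in\{1,2\}$ be the rank of $\End(E)$. Divide its fundamental domain $[0,1)+[0,1)\tau$ into $k^e$ cells of diameter at most $\kappa/k$. There are more than $k^{e(N-1)}$ endomorphisms $q=a+b\tau$ with integers $0\le a,b\le k^{N-1}$. So there are two of them for which $q\alpha_i$, reduced modulo $\End(E)$, falls in the same cell for each $i$. Take their difference as $q_1$.
\end{proof}

\section{The main result}\label{mainsec}

We state two propositions, whose proofs are given in Section \ref{conclusion}. The first provides an equation of $V$ whose values have controlled height.

\begin{propo}\label{equation}
Let $V\subseteq\P_m$ be irreducible, let $D=(\dim V+1)\deg V$, and let $R\in\P_m\setminus V$. There is a form $F$ of degree $D$, vanishing on $V$ but not at $R$, such that
\[
h(F(z))\le h(V)+D\bigl(h(z)+3\log(m+1)\bigr)
\]
for every $z\in\Qbar^{m+1}$ with some coordinate equal to $1$.
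\end{propo}

The second takes the place of both Zhang's inequality and the Arithmetic B\'ezout Theorem.

\begin{propo}\label{zero}
Let $t$ and $f$ be non-constant rational functions on $E$, and let $M\ge0$. Suppose that $h(f(X))\le M$ for all but finitely many of the points $X$ at which $t(X)$ is a root of unity. If $X_0$ is a zero of $f$ and not a pole of $t$, then
\[
h(t(X_0))\le(M+\log2)\deg t.
\]
\end{propo}

\begin{proof}[Proof of Theorem \ref{general}]
Put $d=\deg V$, and let $P\in B+\zeta$ with $\dim B=1$. Some coordinate projection $B\to E$ is an isogeny, and its dual maps $E$ onto $B$. Hence
\[
P=(b_1g,\dots,b_Ng)+\zeta
\]
with $g\in E$ and $b_i\in\End(E)$ not all zero. To fix the notation, suppose that $|b_1|$ is the largest of the $|b_i|$. Then $\hat h(P)\le N\hat h(P_1)$, and in particular we may assume that $P_1\ne0$.

\smallskip
\emph{The auxiliary translate.} Let $k=\lceil\kappa N\sqrt{12d}\,\rceil$ and $\epsilon=\kappa/k$. As $\kappa N\sqrt d\ge2$, we have
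\begin{equation}\label{parameters}
k\le4\kappa N\sqrt d,\qquad 12N^2d\,\epsilon^2\le1,\qquad\epsilon\le1/5.
\end{equation}
Apply Lemma \ref{dirichlet} to $\alpha_i=b_i/b_1$, and write $q=q_1$. For $1\le i\le N$ we get $|q_i|\le|q|+\epsilon\le\frac65|q|$ and
\begin{equation}\label{error}
\hat h(qP_i-q_iP_1)=|qb_i-q_ib_1|^2\,\hat h(g)\le\epsilon^2\hat h(P_1).
\end{equation}
For $X\in E$ define
\[
Q(X)=P+(q_1X,\dots,q_NX),\qquad t(X)=x(P_1+qX).
\]
The function $t$ has degree $2|q|^2$, and $t(0)=x(P_1)$.

The curve $Q(E)$ has the form $H+P$, so by hypothesis it contains a point $R\notin V$. Let $F$ be the form given by Proposition \ref{equation}. Here $m+1=3^N$, and $D\le Nd$ because $V\ne E^N$. Choose a coordinate $Z_\nu$ of $\P_m$ which does not vanish at $P$, and define
\[
f(X)=\frac{F}{Z_\nu^D}\bigl(Q(X)\bigr).
\]
Neither $F$ nor $Z_\nu$ vanishes identically on the irreducible curve $Q(E)$, so $f$ is a non-zero rational function. Since $P\in V$ we have $f(0)=0$. Thus $f$ is not constant.

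\smallskip
\emph{The points above roots of unity.} Suppose that $t(X)$ is a root of unity, and write $Q=Q(X)$. Then $h(x(Q_1))=0$, so $\hat h(Q_1)\le c$ by \eqref{heights}. From the identity
\[
qQ_i=q_iQ_1+(qP_i-q_iP_1)
\]
and \eqref{error} we obtain
\[
\hat h(Q_i)\le\frac{2|q_i|^2c+2\epsilon^2\hat h(P_1)}{|q|^2}\le3c+\frac{2\epsilon^2\hat h(P_1)}{|q|^2}.
\]
By \eqref{heights} again, $h(Q)\le N\bigl(12c+6\epsilon^2\hat h(P_1)/|q|^2\bigr)$. Leaving aside the finitely many $X$ with $Z_\nu(Q(X))=0$, Proposition \ref{equation} and \eqref{parameters} give $h(f(X))\le M$, where
\[
M=h(V)+(12c+3\log3)N^2d+\frac{\hat h(P_1)}{2|q|^2}.
\]

\smallskip
\emph{The bound.} We apply Proposition \ref{zero} at $X_0=0$. Using \eqref{heights} and the inequality $3\log3+\log2\le2c$, we find
\[
\hat h(P_1)\le c+\frac12h(t(0))\le c+|q|^2(M+\log2)\le|q|^2\bigl(h(V)+15cN^2d\bigr)+\frac12\hat h(P_1).
\]
Hence $\hat h(P)\le2N|q|^2\bigl(h(V)+15cN^2d\bigr)$. By \eqref{parameters},
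\[
|q|^2\le\kappa^2k^{2N-2}\le\frac{(4\kappa N)^{2N}d^{N-1}}{16N^2}.
\]
So $\hat h(P)\le(4\kappa N)^{2N}d^{N-1}\bigl(h(V)+2cNd\bigr)$, which is \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption $P$ lies on a torsion variety $B+\zeta$ of dimension one for which \eqref{anomalous} holds. This inequality reads $N<\codim V+N-1$, so $N\ge\codim V\ge2$.

Suppose that $H+P\subseteq V$ for some abelian subvariety $H$ of dimension one. Then $N\ge3$, so $B+H\ne E^N$. Let $Y$ be a component of $V\cap(B+H+\zeta)$ containing $H+P$. We have
\[
\codim Y\le N-1<2+(N-2)\le\codim V+\codim(B+H).
\]
Thus $Y$ is $V$-torsion anomalous and strictly contains $P$, which is impossible since $P$ is maximal. Therefore Theorem \ref{general} applies.
\end{proof}

\begin{remark}\label{compare}
We check that Theorem \ref{main} contains Theorem 1.1 of \cite{CVV17}. In the CM case that theorem asserts the existence of an effective bound, and \eqref{bound} is one: if $\End(E)$ has discriminant $\delta$, we may choose $\tau$ with $4|\tau|^2\le|\delta|+1$. In the non CM case it asserts that
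\[
\hat h(P)\le C_1h(V)(\deg V)^{N-1}+C_2(\deg V)^N+C_3,
\]
where, $\omega_r$ being the volume of the unit ball of $\R^r$,
\begin{align*}
C_1&=(N!)^NN^{3N-2}\left(\frac{3^{N^2+N+1}2^{2N^2+3N-1}(N+1)^{N+1}}{(\omega_N\omega_{N-1})^2}\right)^{N-1},\\
C_2&=C_1\left(\tfrac12\,3^N\log2+12N\log2+N\log3+6N\hW\right),\\
C_3&=\tfrac76N^2\log2+\tfrac12N^2\hW.
\end{align*}
As $\omega_r<6$ for all $r$ and $N\ge2$, we have $(\omega_N\omega_{N-1})^2<3^7\le3^{N^2+N+1}$. It follows that $C_1\ge N^{3N-2}2^{2N^2+3N-1}\ge(4N)^{2N}$. Moreover $C_2\ge C_1N(4\hW+6)$ and $C_3\ge0$. So \eqref{bound} with $\kappa=1$ implies this bound.
\end{remark}

\section{An application to rational points on curves}\label{appl}

\begin{proof}[Proof of Corollary \ref{curves}]
The assumption on the genus forces $N\ge2$, and it shows that $\Ci$ contains no translate of an elliptic curve. Let $g$ generate $E(K)$ modulo torsion. A point of $E(K)^N$ is the sum of a torsion point and a point $(b_1g,\dots,b_Ng)$ with $b_i\in\Z$. If all the $b_i$ vanish, its N\'eron-Tate height is zero. Otherwise it lies on a torsion variety of dimension one, and Theorem \ref{general} applies.
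\end{proof}

\section{Conclusion}\label{conclusion}

It remains to prove Propositions \ref{equation} and \ref{zero}. Neither proof involves the group law.

\subsection{An equation of small height}
We use the classical way of recovering equations from a Chow form by means of skew-symmetric matrices (see \cite{CW}).

\begin{proof}[Proof of Proposition \ref{equation}]
Keep the notation of Subsection \ref{chow}, and scale $\Phi$ so that one of its coefficients is $1$. For skew-symmetric matrices $S_0,\dots,S_n$ of size $m+1$ put
\[
F(Z)=\Phi(S_0Z,\dots,S_nZ).
\]
Since $(S_iz)\cdot z=0$ for every vector $z$, the form $F$ vanishes on $V$.

Fix coordinates for $R$ and a vector $u'$ with $u'\cdot R=1$. Any $u$ with $u\cdot R=0$ equals $SR$ for the skew-symmetric matrix $S=u\,{u'}^{\mathsf T}-u'u^{\mathsf T}$. As $R\notin V$, there are $n+1$ hyperplanes through $R$ with no common point on $V$. So $F(R)$ is a non-zero polynomial in the entries of the $S_i$ above the diagonal. There are infinitely many roots of unity, so we can choose these entries to be roots of unity in such a way that $F(R)\ne0$.

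At a finite place we then have $|F(z)|_v\le\|\Phi\|_v\|z\|_v^D$. At an archimedean place the same holds with an extra factor $(m+1)^Dm^D$, because $\Phi$ has at most $(m+1)^D$ monomials and $\|S_iz\|_v\le m\|z\|_v$. All these upper bounds are at least $1$, since $\|\Phi\|_v\ge1$ and $\|z\|_v\ge1$. Summing their logarithms gives
\[
h(F(z))\le h(\Phi)+Dh(z)+D\log\bigl(m(m+1)\bigr).
\]
We conclude by \eqref{chowheight} and $m(m+1)(m+2)\le(m+1)^3$.
\end{proof}

\subsection{An average over roots of unity}
The argument rests on the familiar fact that means over roots of unity approximate Gauss norms and Mahler measures. A related estimate, for the height of a rational fraction in terms of its values at integers, is given by Kieffer \cite{Kie}.

\begin{proof}[Proof of Proposition \ref{zero}]
The image of $(t,f)\colon E\to\P_1\times\P_1$ is a closed irreducible curve. Its affine part is defined by an irreducible polynomial
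\[
G(T,U)=a_0(T)+a_1(T)U+\dots+a_r(T)U^r,
\]
where $1\le r=[\Qbar(t,f):\Qbar(t)]\le\deg t$. By irreducibility the $a_i$ have no common zero, so $\sum_is_ia_i=1$ for some $s_i\in\Qbar[T]$. Also $a_0\ne0$, since $f\ne0$, and we take $a_0$ monic. The number $\xi=t(X_0)$ is a root of $a_0$, because $f(X_0)=0$.

Let $p$ be a large prime and $\eta$ a primitive $p$-th root of unity. Every root of $G(\eta,U)$ is a value $f(X)$ with $t(X)=\eta$, and so has height at most $M$. The height of a polynomial of degree at most $r$ exceeds the sum of the heights of its roots by at most $r\log2$ (\cite{SilAEC}, Theorem VIII.5.9). Hence
\begin{equation}\label{upper}
h\bigl(a_0(\eta):\dots:a_r(\eta)\bigr)\le(M+\log2)\deg t.
\end{equation}

Let $K$ be a number field containing $\xi$ and the coefficients of the $a_i$ and the $s_i$. Fix an extension to $\Qbar$ of each place $v$ of $K$, and put
\[
I_v(p)=\frac1{p-1}\sum_\eta\log\max_i|a_i(\eta)|_v,
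\]
where $\eta$ runs over the primitive $p$-th roots of unity. These form a union of Galois orbits over $K$, so the mean of the left-hand side of \eqref{upper} is $\sum_vw_vI_v(p)$. Let $\Sigma$ be a finite set of places of $K$, containing the archimedean ones, outside which $\xi$ and the coefficients of the $s_i$ are integral. It does not depend on $p$. There are three cases.

\begin{enumerate}
\item[(i)] Let $v\notin\Sigma$. The relation $\sum_is_i(\eta)a_i(\eta)=1$ gives $\max_i|a_i(\eta)|_v\ge1$. So $I_v(p)\ge0$ for every $p$.

\item[(ii)] Let $v\in\Sigma$ be finite. For $p$ large the residue class of $\eta$ has multiplicative order $p$, so it differs from the class of each of the finitely many $v$-integral roots of $a_0$. Then $|\eta-\alpha|_v=\max(1,|\alpha|_v)$ for every root $\alpha$ of $a_0$. Thus $|a_0(\eta)|_v\ge\max(1,|\xi|_v)$, and $I_v(p)\ge\log\max(1,|\xi|_v)$.

\item[(iii)] Let $v$ be archimedean, and embed $\Qbar$ in $\C$ accordingly. The function $\log\max_i|a_i|$ is continuous on the unit circle, as the $a_i$ have no common zero. So $I_v(p)$ tends to its mean value on the circle. This is at least the mean value of $\log|a_0|$, which by Jensen's formula is at least $\log\max(1,|\xi|_v)$.
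\end{enumerate}

Since $\Sigma$ is finite, letting $p\to\infty$ and using \eqref{upper} we obtain
\[
h(\xi)=\sum_{v\in\Sigma}w_v\log\max(1,|\xi|_v)\le\liminf_{p\to\infty}\sum_vw_vI_v(p)\le(M+\log2)\deg t.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm057.

\bibitem{CVV14} S.~Checcoli, F.~Veneziano and E.~Viada, \emph{On torsion anomalous intersections}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{25} (2014), 1--36; arXiv:1204.1435.

\bibitem{CVV17} S.~Checcoli, F.~Veneziano and E.~Viada, \emph{On the explicit torsion anomalous conjecture}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6465--6491; arXiv:1605.04801.

\bibitem{CVV19} S.~Checcoli, F.~Veneziano and E.~Viada, \emph{The explicit Mordell Conjecture for families of curves} (with an appendix by M.~Stoll), Forum Math. Sigma \textbf{7} (2019), e31; arXiv:1602.04097.

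\bibitem{CW} W.-L.~Chow and B.~L.~van der Waerden, \emph{Zur algebraischen Geometrie. IX}, Math. Ann. \textbf{113} (1937), 692--704.

\bibitem{Hab08} P.~Habegger, \emph{Intersecting subvarieties of $\mathbf G_m^n$ with algebraic subgroups}, Math. Ann. \textbf{342} (2008), 449--466.

\bibitem{Hab09} P.~Habegger, \emph{Intersecting subvarieties of abelian varieties with algebraic subgroups of complementary dimension}, Invent. Math. \textbf{176} (2009), 405--447.

\bibitem{HV} P.~Hubschmid and E.~Viada, \emph{The elliptic torsion anomalous conjecture in codimension $2$}, arXiv:1604.05741.

\bibitem{Kie} J.~Kieffer, \emph{Upper bounds on the heights of polynomials and rational fractions from their values}, arXiv:2105.07670.

\bibitem{KPS} T.~Krick, L.~M.~Pardo and M.~Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598; arXiv:math/9911094.

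\bibitem{OAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{Phi} P.~Philippon, \emph{Sur des hauteurs alternatives. III}, J. Math. Pures Appl. \textbf{74} (1995), 345--365.

\bibitem{Sil90} J.~H.~Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

\bibitem{SilAEC} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

\bibitem{VV} F.~Veneziano and E.~Viada, \emph{Explicit height bounds for $K$-rational points on transverse curves in powers of elliptic curves}, arXiv:2006.02538.

\bibitem{Via18} E.~Viada, \emph{An explicit Manin-Dem'janenko theorem in elliptic curves}, arXiv:1609.04615.

\bibitem{Zan} U.~Zannier, Appendix to A.~Schinzel, \emph{Polynomials with special regard to reducibility}, Encyclopedia of Mathematics and its Applications, vol.~77, Cambridge University Press, 2000.

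\end{thebibliography}

\end{document}
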